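\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Normal bundles of Brill-Noether curves]{A short proof of the Coskun-Smith theorems on normal bundles of Brill-Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun and Smith showed that a general Brill-Noether curve in $\PP^r$ has semistable normal bundle when its genus is $1$, and (semi)stable normal bundle when its degree or genus exceeds an explicit bound. We give a short proof of their theorems, with the same bounds and in every characteristic. For $r\geq 4$, the argument also replaces their quadratic lower bound on $d-g$ by a linear one.
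\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the normal bundle $N_C$ of a general curve $C\subset\PP^r$ of degree $d$ and genus $g$, where $r\geq 3$. The ground field $\mathbb K$ is algebraically closed, and there is no restriction on its characteristic. Write $\mu(V)=\deg V/\rk V$ for the slope of a bundle $V$ on a smooth curve. Then $V$ is \emph{semistable} (respectively, \emph{stable}) when $\mu(S)\leq\mu(V)$ (respectively, $\mu(S)<\mu(V)$) for all subbundles $0\neq S\subsetneq V$.

Curves with general moduli have nondegenerate maps of degree $d$ to $\PP^r$ exactly when
\[
\rho(d,g,r)=(r+1)(d-r)-rg
\]
is nonnegative. These maps then belong to a single irreducible family, whose members are the \emph{Brill-Noether curves}, or \emph{BN-curves}. We say that the triple $(d,g,r)$ is \emph{(semi)stable} if the general member of this family has (semi)stable normal bundle.

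\subsection{Results}
Put
\[
u=\left\lfloor\frac{(r+1)^2}{2(r-1)}\right\rfloor,\qquad k=\left\lceil\frac{g-1}{u}\right\rceil .
\]
Let $e(r)$ be the smallest integer $e\geq r+1$ with $\gcd(2e+1,r-1)=1$. The constant $b_2(r)$ of \cite{CS} equals $e(r)+r+1$. We give a new proof of the two main theorems of that paper.

\begin{theorem}[Coskun-Smith]\label{thm-ss}
Suppose that $g\geq1$ and $\rho(d,g,r)\geq0$. Each of the following conditions implies that $(d,g,r)$ is semistable:
\begin{enumerate}
\item $g=1$;
\item $g\geq\binom{r-1}{2}+2+\left\lceil\frac{5r^2-7r}{2(r-1)}\right\rceil r(r-1)$;
\item $d\geq\min\left(g+\frac{r^2}{4}+2r-3,\ (k+1)(r+1),\ (g-1)(2r-3)+r+1\right)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Coskun-Smith]\label{thm-s}
Suppose that $g\geq2$ and $\rho(d,g,r)\geq0$. Each of the following conditions implies that $(d,g,r)$ is stable:
\begin{enumerate}
\item $g\geq\binom{r-1}{2}+3+\left\lceil\frac{2(r+1)b_2(r)+3r^2-13r-2}{2(r-1)}\right\rceil r(r-1)$;
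\item $d\geq b_2(r)+\min\left(g+\frac{r^2}{4}+r-5,\ k(r+1),\ (g-1)(2r-3)\right)$.
\end{enumerate}
\end{theorem}

Both will be derived from the next statement. Its case (b) improves on the term $g+\frac{r^2}{4}+2r-3$ above.

\begin{theorem}\label{thm-base}
Let $r\geq4$ and $g\geq1$, and assume that
\[
\text{\rm(a)}\ \ d\geq(k+1)(r+1),\qquad\text{or}\qquad
\text{\rm(b)}\ \ g\geq r+2\ \text{ and }\ d\geq g+2r-1 .
\]
Then $(d,g,r)$ is semistable and $(d+e(r),g+1,r)$ is stable.
\end{theorem}

\begin{remark}\label{rem-p3}
By \cite[Theorem 1]{CLV22}, a general BN-curve of genus $g\geq2$ in $\PP^3$ has stable normal bundle unless $(d,g)$ is $(5,2)$ or $(6,4)$. Neither pair satisfies a hypothesis of Theorem \ref{thm-ss} or \ref{thm-s}. Like Coskun and Smith, we rely on this result for space curves of genus at least $2$.
\end{remark}

\subsection{History of the problem}
Semistability for elliptic normal curves is due to Ein and Lazarsfeld \cite{EL}. Curves of large degree were treated by Ballico and Ramella \cite{BR} and by Ran \cite{Ran}, who also considered general modifications of the normal bundle. When the slope is an integer, semistability follows, with a few exceptions, from the interpolation theorems of \cite{ALY,LV}.

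Since \cite{CS} appeared, Coskun, Jovinelly and Larson \cite{CJL} have settled the case $r=4$. Their work supersedes the supplementary results of \cite{CS} on $\PP^4$, which we do not discuss. In characteristic $0$, Liu \cite{Liu} has determined the semistable triples of genus $2$, and has reduced semistability for nonspecial curves of any fixed genus to finitely many cases. Both papers use results of \cite{CS}. The survey \cite{CLV26} includes a quick proof of Theorem \ref{thm-ss}(1), and we claim no novelty for that case.

\subsection{The strategy}
The degenerations require more than Theorem \ref{thm-ss}(1): the normal bundle of a genus $1$ curve must stay semistable after general elementary modifications. This is the hardest step in \cite{CS}. It rests there on \cite{EL}, on a classification of the normal bundles of integral slope (using Veronese surfaces and, in characteristic $2$, the Frobenius), and on a dimension count for families of subbundles. We replace all of this by the vanishing of a single $\Hom$ group. The only tools needed are projection from a point, as in \cite{ALY}, and the observation of \cite[\S2]{CLV23} that a line bundle naturally attached to a genus $1$ curve of degree $d$ has degree divisible by $d$.

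Case (a) of Theorem \ref{thm-base} then follows from the unions of genus $1$ curves used in \cite{BR,CS}. For case (b) we join two genus $1$ curves by lines. The two ends of each line lie on different components, so they can be specialized independently, and no congruence condition on the number of lines arises. To reach small values of $\rho$ we attach rational curves lying in hyperplanes, following \cite{LV,CS}. No result of \cite{CS} or \cite{EL}, and no interpolation theorem, is used.

\subsection*{Organization of the paper}
Notation is fixed in \S\ref{sec-prelim}. Genus $1$ is the subject of \S\ref{sec-one}, and the three degenerations are in \S\ref{sec-degen}. The numerical deduction of Theorems \ref{thm-ss} and \ref{thm-s} is in \S\ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Normal bundles}
Throughout, $n=r-1$ and $T=T\PP^r$. By a curve in $\PP^r$ we mean an unramified map $f\colon X\to\PP^r$ from a connected nodal curve with smooth components. Its normal bundle $N_f$ is the dual of $\ker(f^*\Omega_{\PP^r}\to\Omega_X)$. We work with the twist $N_f(-1)$, written $M_f$ or $M_X$. It has
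\[
\rk M_X=n,\qquad \deg M_X=2d+2g-2 .
\]
Through the Euler sequence, each $w\in\mathbb K^{r+1}$ gives a section $\bar w$ of $M_X$. These sections generate $M_X$ if $X$ is smooth. We use the same letter for a nonzero vector and the corresponding point of $\PP^r$.

\subsection{Elementary modifications}
Let $Y$ be a smooth curve in $\PP^r$, and let $D_1,\dots,D_t$ be effective divisors on $Y$. Let $w_1,\dots,w_t$ be points such that, for every $x\in Y$, the values $\bar w_i(x)$ with $x\in D_i$ are linearly independent. Inside the sheaf of rational sections of $M_Y$, set
\[
M_Y[D_1\to w_1]\cdots[D_t\to w_t]=M_Y+\sum_i\OO_Y(D_i)\,\bar w_i .
\]
These are the positive modifications toward pointing bundles of \cite{ALY,LV}. Locally the relevant $\bar w_i$ are part of a frame. Hence these bundles form a family as the data vary, even when points of the divisors collide. If $\bar w_1(x),\dots,\bar w_n(x)$ are independent, then
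\begin{equation}\label{eq-twist}
M_Y[cx\to w_1]\cdots[cx\to w_n]=M_Y(cx).
\end{equation}

\begin{lemma}[{\cite[Corollary 3.2]{HH}}]\label{lem-hh}
Let $Y$ be a component of a curve $X$ in $\PP^r$, and let $x_1,\dots,x_t$ be the nodes of $X$ on $Y$. Choose $w_i\neq x_i$ on the tangent line to the other branch at $x_i$. Then $M_X|_Y=M_Y[x_1\to w_1]\cdots[x_t\to w_t]$.
\end{lemma}

\subsection{Stability on nodal curves}
Choose subbundles $S_Y\subset M_X|_Y$ of a common rank $s$, with $0<s<n$, on the components $Y$ of $X$. Put
\[
\epsilon(S_Y)=\deg S_Y-s\,\mu(M_X|_Y).
\]
At a node $x$ joining $Y$ and $Y'$, put $\delta_x=s-\dim(S_Y|_x\cap S_{Y'}|_x)$. Following \cite{CLV22}, call $M_X$ \emph{semistable} if
\begin{equation}\label{eq-adj}
\sum_Y\epsilon(S_Y)-\sum_x\delta_x\leq0
\end{equation}
for all such choices, and \emph{stable} if the inequality is always strict. In particular, $M_X$ is semistable if every $M_X|_Y$ is, and it is stable if moreover some $M_X|_Y$ is stable.

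\begin{lemma}\label{lem-open}
Let $X$ be a nondegenerate curve in $\PP^r$ of degree $d$ and arithmetic genus $g$. If $H^1(T|_X)=0$ and $M_X$ is (semi)stable, then $(d,g,r)$ is (semi)stable.
\end{lemma}

\begin{proof}
The vanishing lets the map extend over every deformation of the abstract curve $X$, so $X$ is a limit of general BN-curves. In a family of connected nodal curves over a discrete valuation ring, (semi)stability of a bundle passes from the special fiber to the generic fiber \cite[Proposition 2.3]{CLV22}.
\end{proof}

By the Euler sequence, $H^1(T|_X)=0$ whenever $H^1(\OO_X(1))=0$.

\section{Curves of genus 1}\label{sec-one}

Let $E$ be a smooth curve of genus $1$, assumed ordinary if the characteristic is positive. In this section we allow $r\geq2$. Fix a line bundle $L$ of degree $d\geq r+1$ on $E$. The nondegenerate unramified maps $f\colon E\to\PP^r$ with $f^*\OO(1)\cong L$ are parameterized by a dense open subset $U\subset H^0(L)^{r+1}$.

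\begin{theorem}\label{thm-one}
Let $f\in U$ be general.
\begin{enumerate}
\item The bundle $M_f$ is semistable.
\item If $r\neq3$, then $M_f[x_1\to w_1]\cdots[x_t\to w_t]$ is semistable for every $t$ and general $x_i\in E$, $w_i\in\PP^r$.
\end{enumerate}
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem-proj}
Let $r\geq3$ and $j\geq1$, and let $f'\colon E\to\PP^{r-1}$ be a nondegenerate unramified map of degree $d-j$. Then for some $f_0\in U$ there is an exact sequence
\[
0\to A\to M_{f_0}\to M_{f'}\to0,
\]
where $A$ is a line bundle of degree $2j$.
\end{lemma}

\begin{proof}
Write $f'=(s_1:\dots:s_r)$, and choose a reduced divisor $D$ of degree $j$ with $f'^*\OO(1)\cong L(-D)$. Let $\sigma$ be an equation of $D$, and let $s_0\in H^0(L)$ be nonzero at every point of $D$. Then $f_0=(s_0:\sigma s_1:\dots:\sigma s_r)$ lies in $U$. The projection $\mathbb K^{r+1}\to\mathbb K^r$ induces a surjection $M_{f_0}\to M_{f'}$, whose kernel has rank $1$ and degree $2d-2(d-j)$.
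\end{proof}

\begin{lemma}\label{lem-hom}
Let $W=M_f[x_1\to w_1]\cdots[x_t\to w_t]$, with the $x_i$ distinct. If $\Hom(W,M_f)=0$, then the general bundle of this form is semistable.
\end{lemma}

\begin{proof}
Semistable bundles of every rank and degree exist on $E$ \cite{At}, and the stack of bundles of given rank and degree is irreducible \cite{Ho}. So $W$ lies in an irreducible family whose general member $W'$ is semistable. By Serre duality, $H^1(M_f^\vee\otimes W)=0$. Therefore the inclusion $M_f\to W$ deforms to a map $M_f\to W'$. The determinant of this map still has $t$ simple zeros, so $W'$ has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Write $M=M_f$. Since $E$ is ordinary, it has a translation $\tau$ of order exactly $d$. A line bundle is fixed by $\tau^*$ if and only if its degree is divisible by $d$. In particular $\tau^*L\cong L$, so $f\circ\tau$ is again a general member of $U$, and $M_{f\circ\tau}=\tau^*M$. We will also use that a rational map from a rational variety to $\Pic E$ is constant, and that having a subsheaf of given rank and degree is a closed condition in a family of bundles.

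\subsubsection*{Step 1: Proof of (1)}
We induct on $r$, the case $r=2$ being trivial. Suppose that $M$ is unstable, with maximal destabilizing subbundle $S$. As $U$ is rational, $\det S$ does not depend on $f$. Hence it is fixed by $\tau^*$, and $d$ divides $\deg S$.

The bundle $M/S$ is globally generated. It is not trivial, because a nonzero map $M\to\OO_E$ would give a linear form vanishing on $f(E)$. So $\deg(M/S)>0$. Thus $0<\deg S<2d$, which forces $\deg S=d$. Since $\mu(S)>2d/n$, we get $2\rk S\leq n-1$, that is, $\mu(S)\geq 2d/(n-1)$.

Apply Lemma \ref{lem-proj} with $j=1$ and $f'$ general. By induction, every subsheaf of $M_{f_0}$ has slope at most
\[
\max\left(2,\frac{2d-2}{n-1}\right)<\frac{2d}{n-1}.
\]
This is a contradiction, since $M$ specializes to $M_{f_0}$.

\subsubsection*{Step 2: Proof of (2) for odd $n$}
Let $W=M[x\to w]$, with $(f,x,w)$ general. It is enough to show that $\Hom(W,M)=0$. Indeed, the same then holds for every further modification of $W$, and Lemma \ref{lem-hom} applies.

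Suppose that $\Hom(W,M)\neq0$, and let $Q$ be the last quotient in the Harder-Narasimhan filtration of $W$. By (1), $\mu(Q)\leq\mu(M)<\mu(W)$, so $\rk Q<n$. The image of $M\to Q$ has full rank and slope at least $\mu(M)$. Hence $Q$ is a quotient of $M$ of slope $\mu(M)$.

For fixed $f$, the line bundle $\det Q$ takes finitely many values, because the Jordan-H\"older factors of $Q$ are among those of $M$. For fixed $x$, it is independent of $(f,w)$ by rationality. So $\det Q$ is constant, and is therefore fixed by $\tau^*$. Since $0<\deg Q<2d$, we conclude that
\[
\deg Q=d,\qquad \rk Q=n/2 .
\]
For odd $n$ this is impossible.

\subsubsection*{Step 3: Proof of (2) for even $n\geq4$}
We continue the argument of Step 2. The kernel of $W\to Q$ has rank $n/2\geq2$ and slope $\nu=2(d+1)/n$. We exhibit a specialization of $W$ with no such subsheaf.

Put $a=\lfloor\nu\rfloor$ and $j=\lfloor a/2\rfloor=\lfloor(d+1)/n\rfloor$. The number $d-j$ is nondecreasing in $d$ and equals $r$ when $d=r+1$. So Lemma \ref{lem-proj} applies to a general $f'$ of degree $d-j\geq r$. Let $W_0=M_{f_0}[x\to w]$, where $(x,w)$ is general if $a$ is even, and $\bar w(x)$ spans $A|_x$ if $a$ is odd. In both cases there is an exact sequence
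\[
0\to A'\to W_0\to W'\to0,
\]
where $A'$ is a line bundle of degree $a\leq\nu$, and $W'$ is either $M_{f'}$ or a general modification of it at one point. The rank of $W'$ is odd, so $W'$ is semistable by Steps 1 and 2. Its slope is
\[
\frac{2d+1-a}{n-1}=\frac{n\nu-(a+1)}{n-1}<\nu .
\]
A subsheaf of $W_0$ of rank at least $2$ has nonzero image in $W'$, so its slope is less than $\nu$.
\end{proof}

\section{Degenerations}\label{sec-degen}

From now on $r\geq4$. Since $\frac{(r+1)^2}{2(r-1)}=\frac{r+3}{2}+\frac{2}{r-1}$, we have
\begin{equation}\label{eq-u}
4\leq u\leq r\leq 2u .
\end{equation}

\subsection{Attaching curves of genus 1}
A \emph{star} is a curve $X=E_0\cup E_1\cup\dots\cup E_m$ in $\PP^r$ of the following kind. Each $E_i$ has genus $1$ and degree $e_i\geq r+1$. For $i\geq1$, the curve $E_i$ is glued to $E_0$ at $j_i$ points, where $1\leq j_i\leq u$, and there are no other nodes. The genus of $X$ is $1+\sum j_i$.

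Since $j_i<e_i$, every line bundle of multidegree $(e_0,\dots,e_m)$ on such a curve has vanishing $H^1$. Hence the stars with given invariants form an irreducible family, and they satisfy $H^1(\OO_X(1))=0$.

\begin{lemma}\label{lem-star}
Stars with any given invariants exist, and for a general one every $M_X|_{E_i}$ is semistable. If $j_i=1$ and $e_i=e(r)$, then $M_X|_{E_i}$ is stable.
\end{lemma}

\begin{proof}
Let $E$ be a general genus $1$ curve of degree $e\geq r+1$, and let $\Gamma\subset E$ consist of $j$ general points, with $1\leq j\leq u$. By Theorem \ref{thm-one}, $N_E$ is semistable of slope $(r+1)e/n\geq2j$. As $\Gamma$ is general, $H^1(N_E(-2\Gamma))=0$. This group contains the obstructions to making $E$ follow a deformation of the subscheme $2\Gamma\subset\PP^r$. So there is a genus $1$ curve of degree $e$ through $j$ general points with general tangent lines.

By irreducibility we may treat one $E_i$ at a time. Choose $E_i$ general, with general points on it as nodes and general directions at these points. Any $u\leq r$ of the points are linearly independent, hence projectively equivalent to general points of $\PP^r$. By the first paragraph, we can choose the neighbors of $E_i$ to have the given tangent directions, and then add the remaining components. Now $M_X|_{E_i}$ is semistable by Lemma \ref{lem-hh} and Theorem \ref{thm-one}. In the last assertion, its degree $2e(r)+1$ is prime to its rank.
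\end{proof}

\subsection{Joining two components by lines}
The modification in Step 1 below is the one used for bisecant lines in \cite{ALY,LV}. Bounds coming from several different modifications are also combined, in another way, in \cite{CJL}.

\begin{proposition}\label{prop-lines}
Take a general star with $j_1=2$, and with either $m=1$, or $m=2$ and $(e_2,j_2)=(e(r),1)$. Let $X$ be its union with $t\geq n$ lines $\ell_i$ joining general points $p_i\in E_0$ and $q_i\in E_1$. Then $M_X$ is semistable if $m=1$ and stable if $m=2$.
\end{proposition}

\begin{proof}
Choose further points $p_i'$ and $q_i'$ on the tangent lines to $E_0$ at $p_i$ and to $E_1$ at $q_i$. These two lines are skew, as one sees in the specialization of Step 2. By Lemma \ref{lem-hh},
\[
M_X|_{\ell_i}=F_i\oplus\OO^{\,n-2},\qquad
F_i=\OO(p_i)\,\bar p_i'\oplus\OO(q_i)\,\bar q_i'\cong\OO(1)^2 .
\]
For $I\subset\{1,\dots,t\}$, let $W_I$ be the bundle obtained from $M_X|_{E_0}$ by allowing simple poles at the $p_i$ with $i\in I$, with residue in $F_i|_{p_i}$. Define $W_I'$ on $E_1$ in the same way, using the $q_i$.

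\subsubsection*{Step 1: Description of $W_I$}
Near $p_i$, the cone over $E_0$ with vertex $q_i$ is a smooth surface containing both branches of $X$. Along $\ell_i$ it is tangent to the plane spanned by $\ell_i$ and $p_i'$. The normal directions to $X$ in this surface form a line subbundle of $M_X$ near $p_i$, which restricts to $\OO(p_i)\bar p_i'$ on $\ell_i$ and to $\OO(p_i)\bar q_i$ on $E_0$. So if $z$ is a local parameter on $E_0$ at $p_i$, then $F_i|_{p_i}$ is spanned by the values of $\bar q_i/z$ and $\bar q_i'$. Thus $W_I$ arises from the formula of Lemma \ref{lem-hh} for $M_X|_{E_0}$ by replacing
\[
[p_i\to q_i]\qquad\text{with}\qquad[2p_i\to q_i][p_i\to q_i']\qquad(i\in I).
\]

\subsubsection*{Step 2: If $n$ divides $|I|$, then $W_I$ and $W_I'$ are semistable}
The curves $X$ form an irreducible family, so we may use a separate specialization for each bundle. We treat $W_I$ with $I=\{1,\dots,an\}$. The argument for $W_I'$ is the same, with $E_0$ and $E_1$ exchanged and $E_2$ ignored.

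Fix a general $E_0$ with general nodes $p_1,\dots,p_v$. Here $E_1$ is attached at $p_{t+1}$ and $p_{t+2}$, and $E_2$, if present, at $p_{t+3}$. Choose general points $w_1,\dots,w_n\in\PP^r$, indexed modulo $n$. If $E_2$ is present, move it by $\PGL_{r+1}$ so that its tangent line at $p_{t+3}$ contains $w_{t+3}$.

Consider the $n$-gon whose $i$th side joins $w_i$ to $w_{i+1}$. For $i\leq t+2$, let $q_i$ be a general point of the $i$th side. Attach to the $n$-gon the lines from $q_{t+1}$ to $p_{t+1}$ and from $q_{t+2}$ to $p_{t+2}$, and $e_1-n-2$ further $1$-secant lines. The resulting curve $Y$ has degree $e_1$ and genus $1$, and
\[
H^1\bigl(\OO_Y(1)(-p_{t+1}-p_{t+2})\bigr)=0 .
\]
By the Euler sequence, $Y$ can be smoothed while passing through $p_{t+1}$ and $p_{t+2}$. We may therefore specialize $E_1$ to $Y$, with $q_i'=w_{i+1}$.

Next slide each $q_i$ along its side to $w_i$. By Step 1, $W_I$ specializes to the modification of $M_{E_0}$ by
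\[
[2p_i\to w_i][p_i\to w_{i+1}]\quad(i\leq an),\qquad[p_i\to w_i]\quad(an<i\leq v).
\]
Collecting terms, write this bundle as $M_{E_0}[D_1\to w_1]\cdots[D_n\to w_n]$. Finally, put $b=\lfloor v/n\rfloor\geq a$, and let $p_1,\dots,p_{bn}$ tend to one general point $p$. Every $D_i$ acquires multiplicity $2a+b$ at $p$. By \eqref{eq-twist}, the limit is
\[
M_{E_0}[p_{bn+1}\to w_1]\cdots[p_v\to w_{v-bn}]\otimes\OO\bigl((2a+b)p\bigr).
\]
Since $v-bn<n$, these modifications are general, and the limit is semistable by Theorem \ref{thm-one}.

\subsubsection*{Step 3: Averaging}
Take subbundles $S_Y$ of rank $s$ as in \eqref{eq-adj}, and set
\[
y_i=\epsilon(S_{\ell_i})-\delta_{p_i}-\delta_{q_i}
=\deg S_{\ell_i}-\frac{2s}{n}-\delta_{p_i}-\delta_{q_i}.
\]
The splitting of $M_X|_{\ell_i}$ gives
\[
\deg S_{\ell_i}\leq\rk(S_{\ell_i}\cap F_i)
\leq\dim\bigl(S_{\ell_i}|_{p_i}\cap F_i|_{p_i}\bigr)
\leq\dim\bigl(S_{E_0}|_{p_i}\cap F_i|_{p_i}\bigr)+\delta_{p_i}.
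\]
The saturation of $S_{E_0}$ in $W_I$ has degree $\deg S_{E_0}+\sum_{i\in I}\dim(S_{E_0}|_{p_i}\cap F_i|_{p_i})$, while $\mu(W_I)=\mu(M_X|_{E_0})+2|I|/n$. The same holds on $E_1$. So whenever $n$ divides $|I|$, Step 2 yields
\begin{equation}\label{eq-half}
\epsilon(S_{E_0})+\sum_{i\in I}y_i\leq0,\qquad
\epsilon(S_{E_1})+\sum_{i\in I}y_i\leq0 .
\end{equation}

We can choose such an $I$ with $2\sum_{i\in I}y_i\geq\sum_{i=1}^ty_i$. If the right side is at most $0$, take $I=\emptyset$. Otherwise take the indices of the $n\lfloor t/n\rfloor$ largest $y_i$, noting that $n\lfloor t/n\rfloor\geq t/2$. Adding the two inequalities \eqref{eq-half} now gives
\[
\epsilon(S_{E_0})+\epsilon(S_{E_1})+\sum_{i=1}^ty_i\leq0 .
\]
This implies \eqref{eq-adj} when $m=1$. When $m=2$, Lemma \ref{lem-star} gives $\epsilon(S_{E_2})<0$, so \eqref{eq-adj} holds strictly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-base}]
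In case (a), write $g-1=j_1+\dots+j_k$ with $1\leq j_i\leq u$. Apply Lemma \ref{lem-star} with $e_1=\dots=e_k=r+1$ and $e_0=d-k(r+1)$.

In case (b), apply Proposition \ref{prop-lines} with $t=g-3$, $e_1=r+1$ and $e_0=d-t-e_1\geq r+1$. Attaching $2$-secant lines preserves the vanishing of $H^1(\OO_X(1))$.

In both cases Lemma \ref{lem-open} shows that $(d,g,r)$ is semistable. Adding to the star one more component, of degree $e(r)$ and with one node, shows in the same way that $(d+e(r),g+1,r)$ is stable.
\end{proof}

\subsection{Attaching rational curves in hyperplanes}
The last degeneration, and Step 1 of its analysis, are taken from \cite{CS}. Steps 2 and 3 give direct proofs of the cases we need of \cite[Lemmas 5.8 and 5.7]{LV}.

\begin{proposition}\label{prop-rnc}
Let $(d,g,r)$ be (semi)stable, with $d\geq g+2r-1$. If $c$ is an integer with $0\leq cn\leq\rho(d,g,r)$, then $(d+cn^2,\,g+crn,\,r)$ is (semi)stable.
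\end{proposition}

\begin{proof}
A general BN-curve $C$ of type $(d,g,r)$ is embedded by $r+1$ general sections of a general, nonspecial line bundle $L$. For a smooth nondegenerate curve in $\PP^r$ with $r\geq4$, in any characteristic, a general hyperplane section is in linearly general position and its monodromy group contains the alternating group \cite{Ra}. Consider the pairs $(\Gamma,R)$, where $\Gamma$ consists of $r+1$ points of a general hyperplane section $C\cap H$, and $R\subset H$ is a rational normal curve of degree $n$ through $\Gamma$. By the result just quoted, these pairs form an irreducible family.

Glue $cn$ general such curves $R$ to $C$, each along its own $\Gamma$. The resulting curve $X$ has degree $d+cn^2$ and genus $g+crn$. We check the hypotheses of Lemma \ref{lem-open}.

\subsubsection*{Step 1: $M_X|_C$ is (semi)stable}
A rational normal curve through $\Gamma$ can have a general tangent direction in $H$ at any one point of $\Gamma$. To see this, take that point to be $(1:\dots:1)$ and the others to be the coordinate points of $H$, and use the curves
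\[
z\mapsto\bigl((1-a_1z)^{-1}:\dots:(1-a_rz)^{-1}\bigr).
\]
So $n$ general curves through $\Gamma$ have independent tangent directions at every point of $\Gamma$. Specialize the $cn$ curves into $c$ such groups. By Lemma \ref{lem-hh} and \eqref{eq-twist}, $M_X|_C$ specializes to a twist of $M_C$ by a line bundle.

\subsubsection*{Step 2: $M_X|_R\cong\OO_{\PP^1}(3)^n$}
This is an open condition, and $R$ can be moved to follow any small deformation of $H$ and of branches of $C$ crossing $H$ transversely. So it suffices to find one example, allowing a special tuple $f\in H^0(L)^{r+1}$.

Fix distinct points $x_0,\dots,x_r\in C$, with sum $\Gamma$. Since $L$ is general and $d-2r\geq g-1$, sections of $L$ can be prescribed arbitrarily on any one of the divisors $2\Gamma-x_i-x_j$. Hence there is a tuple $f$ that sends the $x_i$ to distinct points of a given $R\subset H$ and has general tangent directions at $x_3,\dots,x_r$. There is also a section $\sigma$ of $L$ with simple zeros at $x_0,x_1,x_2$ and multiple zeros at $x_3,\dots,x_r$.

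Choose $w\notin H$, and replace $f$ by $f+\lambda\sigma w$. This changes neither the images of the $x_i$ nor the tangent lines at $x_3,\dots,x_r$. As $\lambda\to\infty$, the tangent lines at $x_0,x_1,x_2$ tend to lines through $w$. Since $M_R=\OO_{\PP^1}(2)^{n-1}\oplus\OO\,\bar w$, we have
\[
M_R[x_0+x_1+x_2\to w]=\OO_{\PP^1}(2)^{n-1}\oplus\OO_{\PP^1}(3).
\]
The $n-1$ general modifications at $x_3,\dots,x_r$ turn this into $\OO_{\PP^1}(3)^n$. So a general $\lambda$ gives the example.

\subsubsection*{Step 3: $H^1(T|_X)=0$}
We have $T|_R=TH|_R\oplus\OO_H(1)|_R$, with $TH|_R\cong\OO_{\PP^1}(r)^n$. So $H^1(T|_R)=0$, and an element of $T|_\Gamma$ extends to $R$ exactly when it keeps $\Gamma$ in a hyperplane to first order. This is one linear condition, and it defines a linear form $\phi_\Gamma$ on $H^0(T|_C)$. Since $H^1(T|_C)=0$, the normalization sequence shows that $H^1(T|_X)=0$ if the $cn$ forms $\phi_\Gamma$ are independent. Now
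\[
h^0(T|_C)=\rho(d,g,r)+\dim\PGL_{r+1}\geq cn+\dim\PGL_{r+1}.
\]
It is therefore enough to show that a first-order deformation of $C\to\PP^r$ killed by every $\phi_\Gamma$ comes from $\PGL_{r+1}$.

Under such a deformation, any $r+1$ points of a general hyperplane section stay in a hyperplane, and that hyperplane is determined by $r$ of them. So the whole divisor remains a hyperplane section. Apply this to $r+1$ general hyperplanes, taken as coordinate hyperplanes. After a first-order change of coordinates, the ratios of the coordinate functions keep their divisors. They therefore change only by constant factors, as required.
\end{proof}

\section{Proof of Theorems \ref{thm-ss} and \ref{thm-s}}\label{sec-proof}

Theorem \ref{thm-ss}(1) is Theorem \ref{thm-one}(1). For the remaining assertions we may assume $r\geq4$, by Remark \ref{rem-p3}. Put $\beta=(5r^2-7r)/2$.

\begin{lemma}\label{lem-num}
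Let $g\geq1$. Condition \textup{(a)} or \textup{(b)} of Theorem \ref{thm-base} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $d$ satisfies the inequality of Theorem \ref{thm-ss}\textup{(3)};
\item[(ii)] $g\leq rn$ and $\rho(d,g,r)\geq\beta$.
\end{enumerate}
In case \textup{(ii)} we also have $d\geq g+2r-1$.
\end{lemma}

\begin{proof}
By \eqref{eq-u}, if $g\leq r+1$, then either $k\leq1$, or $k=2$ and $6\leq g\leq r+1$.

(i) Since $(g-1)(2r-3)\geq k(r+1)$, we may assume that $d\geq g+\frac{r^2}{4}+2r-3$. If $g\geq r+2$, then (b) holds. Otherwise (a) holds, because $d\geq2r+2$, and $d\geq3r+3$ when $g\geq6$.

(ii) If $d\leq g+2r-2$, then
\[
\rho=g+(r+1)(d-g-r)\leq rn+(r+1)(r-2)=2r^2-2r-2<\beta .
\]
So $d\geq g+2r-1$, and (b) holds unless $g\leq r+1$. In that case, failure of (a) would give $\rho\leq k(r+1)^2-rg$. For $k\leq1$ this is at most $r^2+r+1<\beta$. For $k=2$ we have $g\geq6$ and $r\geq5$, so it is at most $2r^2-2r+2<\beta$.
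\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ss}]
Part (3) follows from Lemma \ref{lem-num}(i) and Theorem \ref{thm-base}.

For part (2), write
\begin{equation}\label{eq-split}
(d,g)=(d_0+cn^2,\ g_0+crn),\qquad\text{so that}\qquad\rho(d_0,g_0,r)=\rho(d,g,r)+cn\geq cn,
\end{equation}
choosing $c$ with $1\leq g_0\leq rn$. The bound on $g$ gives $cn\geq\beta$. By Lemma \ref{lem-num}(ii) and Theorem \ref{thm-base}, the triple $(d_0,g_0,r)$ is semistable and $d_0\geq g_0+2r-1$. Now apply Proposition \ref{prop-rnc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-s}]
Let $e=e(r)=b_2(r)-r-1$. Under hypothesis (2), the pair $(d-e,g-1)$ satisfies the inequality of Theorem \ref{thm-ss}(3). So $(d,g,r)$ is stable by Lemma \ref{lem-num}(i) and Theorem \ref{thm-base}.

Under hypothesis (1), use \eqref{eq-split} with $2\leq g_0\leq rn+1$. The bound on $g$ gives
\[
cn\geq(r+1)b_2(r)+\frac{3r^2-13r-2}{2}=\beta+(r+1)e-r .
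\]
Hence $\rho(d_0-e,g_0-1,r)=\rho(d_0,g_0,r)-(r+1)e+r\geq\beta$. By Lemma \ref{lem-num}(ii) and Theorem \ref{thm-base}, the triple $(d_0,g_0,r)$ is stable and $d_0\geq g_0+2r-1$. Proposition \ref{prop-rnc} completes the proof.
\end{proof}

\begin{thebibliography}{CLV26}

\bibitem[ALY]{ALY} A. Atanasov, E. Larson and D. Yang, \emph{Interpolation for normal bundles of general curves}, Mem. Amer. Math. Soc. \textbf{257} (2019), no. 1234.

\bibitem[At]{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BR]{BR} E. Ballico and L. Ramella, \emph{On the existence of curves in $\PP^n$ with stable normal bundle}, Ann. Polon. Math. \textbf{72} (1999).

\bibitem[CJL]{CJL} I. Coskun, E. Jovinelly and E. Larson, \emph{Stability of normal bundles of Brill--Noether curves in $\PP^4$}, arXiv:2608.01511.

\bibitem[CLV22]{CLV22} I. Coskun, E. Larson and I. Vogt, \emph{Stability of normal bundles of space curves}, Algebra Number Theory \textbf{16} (2022), 919--953.

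\bibitem[CLV23]{CLV23} I. Coskun, E. Larson and I. Vogt, \emph{The normal bundle of a general canonical curve of genus at least $7$ is semistable}, arXiv:2203.13211.

\bibitem[CLV26]{CLV26} I. Coskun, E. Larson and I. Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem[CS]{CS} I. Coskun and G. Smith, \emph{Stability of normal bundles of Brill-Noether curves}, arXiv:2306.12653.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Stability and restrictions of Picard bundles, with an application to the normal bundles of elliptic curves}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 149--156.

\bibitem[HH]{HH} R. Hartshorne and A. Hirschowitz, \emph{Smoothing algebraic space curves}, in Algebraic geometry, Sitges 1983, Lecture Notes in Math. \textbf{1124} (1985), 98--131.

\bibitem[Ho]{Ho} N. Hoffmann, \emph{Moduli stacks of vector bundles on curves and the King--Schofield rationality proof}, in Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282} (2010).

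\bibitem[LV]{LV} E. Larson and I. Vogt, \emph{Interpolation for Brill--Noether curves}, Forum Math. Pi \textbf{11} (2023), e25.

\bibitem[Liu]{Liu} X. Liu, \emph{Normal bundles of hyperelliptic curves and uniform propagation of semistability}, arXiv:2610.12854.

\bibitem[Ran]{Ran} Z. Ran, \emph{Holonomy and bundle stability for curves on Fano hypersurfaces}, arXiv:2211.12661.

\bibitem[Ra]{Ra} J. Rathmann, \emph{The uniform position principle for curves in characteristic $p$}, Math. Ann. \textbf{276} (1987), 565--579.

\end{thebibliography}

\end{document}
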